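\documentclass[aps,prl,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\eqn}[1]{eq.~(\ref{#1})}

\begin{document}

\title{Chirality Decides the Color-Dual Fate of $F^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when Yang-Mills theory deformed by $F^3$ needs infinitely many four-point counterterms in order to be color-dual. In four dimensions the operator has self-dual and anti-self-dual parts, with independent couplings $a$ and $\bar a$. We prove that the five-point BCJ relations fix the forward limit of the all-plus four-gluon amplitude to be its leading term divided by $1-a\bar a s^2$. This establishes the tower conjectured by Carrasco, Lewandowski and Pavao to all orders, in every dimension $D\geq4$, for any CP phase, and with any massless adjoint scalars and fermions. The condition $a\bar a\neq0$ is sharp. For $\bar a=0$ we give a three-term first-order Lagrangian whose tree amplitudes obey the BCJ relations at every multiplicity, exactly in $a$, and whose four-point amplitude is linear in $a$. In the double copy, a tower is therefore unavoidable for the anomaly counterterm of $\mathcal N=4$ supergravity and for $R^3$ gravity, but not for their chiral halves.
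\end{abstract}

\maketitle

\section{Introduction}

The double copy~\cite{KLT,BCJ} builds gravity amplitudes from pairs of gauge-theory amplitudes, provided that these respect the duality between color and kinematics. Yang-Mills (YM) trees always do. In an effective field theory the duality is a constraint. Since a four-point operator also enters every higher-point amplitude, this constraint can tie together Wilson coefficients of very different dimension.

The basic test case is $\Tr(F^3)$. Its double copy with maximal super-Yang-Mills theory gives the counterterm~\cite{BPR} for the $U(1)$ anomaly of $\mathcal N=4$ supergravity~\cite{CKRT}, an anomaly that has been linked to the four-loop divergence of that theory~\cite{FourLoop}. A single insertion of $F^3$ is color-dual~\cite{BD}. Carrasco, Lewandowski and Pavao~\cite{CLP} asked that the whole theory be color-dual and factorize, a property they named double-copy consistency. Solving a $D$-dimensional five-point ansatz through $\mathcal O(\alpha'^4)$, they found new four-point operators forced at each order from $\alpha'^2$ on. They conjectured that this never stops, and proposed a resummation in terms of the $(DF)^2+\text{YM}$ theory~\cite{JN,HSW,ACJS}. Further finite-order evidence appeared in ref.~\cite{CP}.

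These calculations leave two questions. The first is whether the tower is really infinite. The second is whether it is needed in four dimensions, where the anomaly lives. There the duality need hold only for helicity amplitudes, and parity-odd operators become available. Indeed, the four-dimensional bootstrap of ref.~\cite{Chi} found no five-point constraints on lower-point gluon couplings in the sectors and at the orders that it examined.

In this Letter we answer both questions. Let $a$ and $\bar a$ be the couplings of the self-dual and anti-self-dual parts of $F^3$. We show that \emph{a double-copy consistent theory with finitely many four-point operators exists if and only if $a\bar a=0$}. A Hermitian Lagrangian has $\bar a=a^*$, so every real $F^3$ deformation needs the tower.

We first evaluate the five-point BCJ relation at a special complex point where all unknown five-point contact terms drop out. This gives exact sum rules that fix infinitely many Wilson coefficients. A strategy of the same kind has recently produced all-order results from six-point supersymmetry constraints~\cite{EHM,Sheng,HWWZ}; no supersymmetry is used here. We then compare the sum rules with $(DF)^2+\text{YM}$. Next we construct the chiral theory and prove its duality at all multiplicities. It belongs to the family of Cofano, Fu and Krasnov~\cite{CFK}, who checked a double copy through four points, and we show that it is the only color-dual member. We end with the consequences for gravity.

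\section{Double-copy consistency in four dimensions}

We consider local, Lorentz-invariant gauge theories, defined as formal derivative expansions, whose tree-level color factors are cubic graphs of structure constants. The massless fields are the gluon and any adjoint scalars and spin-$\frac12$ fermions. Parity is not assumed. The only consequence of the duality that we impose is the fundamental BCJ relation for ordered gluon amplitudes,
\begin{equation}
\sum_{j=1}^{n-2}\Big(\sum_{i=1}^{j}s_{ni}\Big)A(1,\dots,j,n,j{+}1,\dots,n{-}1)=0 .
\label{bcj}
\end{equation}
Conversely, these relations suffice for the KLT double copy and give color-dual numerators, not necessarily local~\cite{BDSV}. We take them as the definition of double-copy consistency. A term of mass dimension $4-n+2k$ in an $n$-point amplitude is said to have order $k$.

\subsection{Three and four points}

We use $s_{ij}=\ab{ij}[ij]$, with both brackets defined as determinants, so that parity simply exchanges $\lambda$ and $\lt$. The three-point amplitudes are
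\begin{equation}
\begin{aligned}
A(1^+,2^+,3^-)&=\frac{[12]^3}{[23][31]},\\
A(1^+,2^+,3^+)&=a\,[12][23][31],
\end{aligned}
\end{equation}
and their mirror images, with $\bar a$ in place of $a$. The theory of ref.~\cite{CLP} has $a=\bar a\propto\alpha'$.

On a pole $\ab{ij}=0$ of neighboring legs, use the little group to set $\lambda_i=\lambda_j$, and let $P$ be the leg with spinors $(\lambda_i,\lt_i+\lt_j)$. We normalize amplitudes so that factorization reads
\begin{equation}
\begin{aligned}
\ab{ij}A(i^+,j^+,\dots)&\to A(P^+,\dots)+a[ij]^2A(P^-,\dots),\\
\ab{ij}A(i^\pm,j^\mp,\dots)&\to A(P^-,\dots),\\
\ab{ij}A(i^-,j^-,\dots)&\to0 .
\end{aligned}
\label{fac}
\end{equation}
The mirror rules hold at $[ij]=0$. Matter does not contribute to these poles. Two gluons cannot fuse into a fermion. Their only local couplings to a scalar are $[ij]^2$ and $\ab{ij}^2$, which are symmetric and so cannot multiply $f^{abc}$.

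At four points let $s=s_{12}$, $t=s_{23}$ and $u=s_{13}$. Momentum conservation gives
\begin{equation}
\omega\equiv\frac{[12]}{\ab{34}}=\frac{[34]}{\ab{12}}=\frac{[23]}{\ab{14}}=\frac{[14]}{\ab{23}}=\frac{[31]}{\ab{24}}=\frac{[42]}{\ab{13}} .
\end{equation}
Thus $\omega^2$ is permutation invariant, and the Parke-Taylor factor $1/(\ab{12}\ab{23}\ab{34}\ab{41})$ equals $-\omega^2/st$. By \eqn{bcj}, the ratio of an amplitude to its Parke-Taylor factor is independent of the ordering. For the ordering $(1,2,3,4)$ and $\{i,j,k,l\}=\{1,2,3,4\}$ we may therefore write
\begin{equation}
\begin{aligned}
A_{\rm all\,+}&=\omega^2u\,f,\\
A_{l^-}&=-\omega^4\ab{il}^2\ab{jl}^2\ab{kl}^2\,h/st,\\
A_{i^-j^-}&=-\omega^2\ab{ij}^4\,G/st ,
\end{aligned}
\label{four}
\end{equation}
where the subscripts list the negative helicities. The functions $f$ and $h$ are symmetric in $s,t,u$, while $G$ is symmetric in $s_{ik},s_{il}$. The mirror amplitudes define $\bar f$ and $\bar h$, and involve the same $G$.

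At each order these functions are homogeneous and can be singular only at $stu=0$. There \eqn{fac} gives $stuf=0$ and $h=a$. It also gives $G=1$ at $s_{ik}=0$, and $G=1-a\bar a\,s_{ik}s_{il}$ at $s_{ij}=0$. Hence all three are power series, $h-a$ is divisible by $stu$, and
\begin{equation}
G=1-s_{ik}s_{il}\,\gamma(s_{ij},s_{ik}s_{il}),\qquad \gamma(0,\,\cdot\,)=a\bar a ,
\label{gamma}
\end{equation}
with $\gamma$ a power series. The constant term of $f$ is $2a$, which is the known $F^3$ amplitude~\cite{DS,BD}. To fix its sign in our conventions, let all $\lambda_i$ become equal. The two channels of \eqn{fac} then add up to $a\omega([12]^2+[34]^2-[23]^2-[41]^2)=2a\omega^2u$.

Note that $f$ has no linear term, and that $\omega s=[12][34]$ and $\omega t=[23][14]$. Two facts follow.
\begin{itemize}
\item[(i)] Every four-point term of order $k\geq3$ is $u$ times a polynomial in the brackets.
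\item[(ii)] The only term of order two is $A_{i^-j^-}=a\bar a\,u\,\ab{ij}^2[kl]/\ab{kl}$.
\end{itemize}

\subsection{Sum rules from five points}

Define the forward limits $f_0(x)=f(0,x,-x)$, $\bar f_0(x)=\bar f(0,x,-x)$ and $\gamma_0(x)=\gamma(x,0)$. We will now prove that \eqn{bcj} at four and five points implies
\begin{equation}
\boxed{\begin{gathered}
f_0(x)=\frac{2a}{1-a\bar a x^2},\qquad \bar f_0(x)=\frac{2\bar a}{1-a\bar a x^2},\\
\gamma_0(x)+\gamma_0(-x)=\frac{2a\bar a}{1-a\bar a x^2}.
\end{gathered}}
\label{sum}
\end{equation}

Consider a five-point configuration $Z$ with
\begin{equation}
\begin{aligned}
\lambda_1&=\lambda_2=\lambda_5, &\quad \lt_1+\lt_2&=-\tfrac12\lt_5,\\
\lt_3&=\lt_4=\lt_5, & \lambda_3+\lambda_4&=-\tfrac12\lambda_5 .
\end{aligned}
\label{Z}
\end{equation}
It conserves momentum. Put
\begin{equation}
p=[51]=-[52],\quad r=\ab{53}=-\ab{54},\quad x=pr\neq0 .
\end{equation}
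Exactly six brackets vanish at $Z$:
\begin{equation}
\ab{51},\quad \ab{52},\quad [53],\quad [54],\quad \ab{12},\quad [34].
\label{six}
\end{equation}
In particular all $s_{5i}$ vanish, and with them all coefficients in \eqn{bcj}.

The space of kinematics is smooth at $Z$. Since $\ab{14}\neq0$, momentum conservation can be solved for $\lt_1$ and $\lt_4$, and the other spinors are free coordinates. The differentials of $\ab{51}$, $\ab{52}$ and $[53]$ are then independent, and $d\ab{12}=d\ab{52}-d\ab{51}$ at $Z$. The remaining two brackets follow from $\sum_is_{5i}=0$ and
\begin{equation}
\ab{12}[32]+\ab{14}[34]+\ab{15}[35]=0 .
\end{equation}
So the brackets in \eqn{six} cut out six distinct smooth hypersurfaces, the last two being tangent at $Z$.

We treat two cases, order by order:
\begin{equation}
\begin{aligned}
\text{I:}&\quad(1^+,2^+,3^+,4^-,5^+)\ \text{ at order } k\geq3,\\
\text{II:}&\quad(1^+,2^-,3^-,4^-,5^+)\ \text{ at order } k\geq4 .
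\end{aligned}
\end{equation}
By \eqn{fac}, the residues involve four-point terms of orders $k$ and $k-1$. These are polynomials by (i), except in case I at $k=3$. There the term (ii) appears on the poles $\ab{51}$, $\ab{52}$ and $\ab{12}$, with denominators $\ab{23}$, $\ab{13}$ and $\ab{53}$ respectively. None of these vanishes at $Z$. Thus all six residues are holomorphic near $Z$.

Extend each residue holomorphically off its hypersurface, and subtract the resulting simple poles from the amplitude. The remainder is regular outside a set of codimension two, so it is holomorphic near $Z$. All unknown five-point contact terms sit in this remainder.

Now approach $Z$ in \eqn{bcj} along a curve transverse to the six hypersurfaces. The remainder drops out, because the coefficients vanish. The poles at $\ab{12}$ and $[34]$ drop out too. Their residues contain a four-point amplitude all of whose Mandelstam invariants vanish at $Z$, so by (i) and (ii) these residues vanish there.

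Only the poles involving leg 5 remain. Write them as $A(\dots,5,i,\dots)\to\rho_i/s_{5i}$ and $A(\dots,i,5,\dots)\to-\rho_i/s_{5i}$. Their contribution telescopes,
\begin{equation}
\sum_{j=1}^3\Big(\sum_{i\leq j}s_{5i}\Big)\Big(\frac{\rho_{j+1}}{s_{5,j+1}}-\frac{\rho_j}{s_{5j}}\Big)=-\sum_{i=1}^4\rho_i ,
\end{equation}
and we obtain a condition on four-point data alone:
\begin{equation}
\rho_1+\rho_2+\rho_3+\rho_4=0\quad\text{at }Z .
\label{ward}
\end{equation}

Each $\rho_i$ involves the ordering $(1,2,3,4)$, with leg 5 absorbed into leg $i$. In all four of these configurations $s=0$, $t=x$, $u=-x$ and $\omega=-p/r$. Equation~(\ref{four}) then gives, for the terms of order two and higher,
\begin{equation}
\begin{aligned}
A_{1^-4^-}=A_{2^-3^-}&=-x^2\gamma_0(x),\\
A_{2^-4^-}&=x^2\gamma_0(-x),\\
A_{\rm all\,+}&=-x\,(p/r)^2f_0(x),\\
A_{\rm all\,-}&=-x\,(r/p)^2\bar f_0(x).
\end{aligned}
\label{values}
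\end{equation}
The residues $\rho_1,\dots,\rho_4$ are the right sides of \eqn{fac}, or of its mirror, multiplied by $p,-p,r,-r$.

Absorbing leg 5 into leg 1 or into leg 2 produces identical brackets, since in both cases the only change is $[12]\to[12]-p$. The Yang-Mills vertex therefore cancels in $\rho_1+\rho_2$, and $h$ and $\bar h$ do not appear. In case I we are left with
\begin{equation}
\begin{gathered}
\rho_1+\rho_2=ap^3\,(A_{1^-4^-}-A_{2^-4^-}),\\
\rho_3=0,\qquad \rho_4=-rA_{\rm all\,+},
\end{gathered}
\end{equation}
and in case II with
\begin{equation}
\begin{gathered}
\rho_1+\rho_2=ap^3A_{\rm all\,-},\\
\rho_3=rA_{2^-4^-},\qquad \rho_4=-rA_{2^-3^-} .
\end{gathered}
\end{equation}
Let $\Gamma(x)=\gamma_0(x)+\gamma_0(-x)$. Inserting \eqn{values} into \eqn{ward} and summing over orders gives
\begin{equation}
\text{I:}\ \ f_0=2a+ax^2\,\Gamma,\qquad \text{II:}\ \ \Gamma=a\bar f_0 .
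\label{rec}
\end{equation}
The constant terms hold by the four-point data above, and there are no terms linear in $x$. The mirror image of II is $\Gamma=\bar af_0$. Hence $f_0=2a+a\bar ax^2f_0$. Together with its mirror image, this proves \eqn{sum}.

In terms of $\sigma_2=(s^2+t^2+u^2)/2$, the first sum rule says that
\begin{equation}
f=2a\sum_{m\geq0}(a\bar a\,\sigma_2)^m+\mathcal O(stu).
\label{tower}
\end{equation}
For every $m\geq1$, an operator of the form $D^{4m-2}F_+^4$ must be present with coefficient $2a(a\bar a)^m$. Finitely many operators give a four-point amplitude of bounded order, so they cannot suffice when $a\bar a\neq0$.

The same conclusion holds in every $D>4$. Restricting momenta and polarizations to four dimensions gives a theory of the kind just considered, in which the extra components of the gluon are adjoint scalars. This proves the infinite tower conjectured in ref.~\cite{CLP}.

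\section{Resummation and the CP phase}

The $(DF)^2+\text{YM}$ theory is double-copy consistent at five points~\cite{JN,CLP}, so it provides a check. Its four-point amplitude is given in eq.~(25) of ref.~\cite{CP}. In our normalization it has $a=\bar a=\alpha$, $h=\bar h=\alpha$ and
\begin{equation}
\gamma=\frac{\alpha^2}{1-\alpha s_{ij}},\qquad f=\bar f=2\alpha+\sum_{y=s,t,u}\frac{\alpha^2y}{1-\alpha y},
\label{df2}
\end{equation}
in agreement with \eqn{sum}.

From it we can build a five-point solution for any $a\bar a\neq0$. Write $a=z\alpha$ and $\bar a=\alpha/z$. Multiply $f$ and $h$ by $z$, divide $\bar f$ and $\bar h$ by $z$, and keep $\gamma$. At five points and order $k\geq2$, \eqn{fac} shows that all residues of a given amplitude are rescaled by a common factor:
\begin{equation}
\begin{array}{c|ccc}
 & {+}{+}{+}{+}{+} & {+}{+}{+}{+}{-} & {+}{+}{+}{-}{-}\\ \hline
k=2 & z^2 & z & 1\\
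k\geq3 & z & z & 1
\end{array}
\end{equation}
The mirror amplitudes take the inverse factors. Here we used that $h$ is constant and that $f$ has no term of order two. Rescaling the five-point amplitudes by these factors preserves both factorization and \eqn{bcj}. At order one, the parts proportional to $a$ and to $\bar a$ are separately color-dual, as the next section shows. Five-point consistency therefore does not restrict the CP phase.

The choice $\alpha=-a$, $z=-1$ gives a second solution with $a=\bar a$. It has the same $h$ as $(DF)^2+\text{YM}$ but a different $G$, so it is not a permutation-invariant multiple of that theory. The four-dimensional five-point conditions thus force the tower without forcing the particular resummation proposed in ref.~\cite{CLP}.

Any resummation has a cost. Let $\bar a=a^*\neq0$, and suppose that the four-point series is the expansion of a meromorphic amplitude whose poles lie at fixed values of $s$, $t$ or $u$. By \eqn{sum} and crossing, $f$ has a pole at $s=1/|a|$ or at $s=-1/|a|$. On color-symmetric two-gluon states the $s$-channel color factor vanishes. The residue there is the color operator $T_1\cdot T_2$ tensored with a nonzero kinematic operator. But $T_1\cdot T_2$ is negative on the singlet and positive on the highest-weight state, so the residue cannot be positive. Every such color-dual completion of the gauge theory contains ghosts at the scale $|m^2|=1/|a|$.

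\section{A chiral theory with no tower}

For $\bar a=0$ the series in \eqn{tower} terminates. We now show that no obstruction appears at any higher multiplicity.

We work in complexified Euclidean space, with $D_\mu=\partial_\mu+[A_\mu,\,\cdot\,]$. Let $J^i_{\mu\nu}$, $i=1,2,3$, be a basis of self-dual two-forms that obey $J^iJ^j=-\delta^{ij}+\epsilon^{ijk}J^k$ as matrices. Set $F^i=\frac12J^i_{\mu\nu}F_{\mu\nu}$. Among linear waves, only those of positive helicity have $F^i\neq0$. With an adjoint auxiliary field $B^i$, take
\begin{equation}
\boxed{\mathcal L=\Tr\Big(B^iF^i-\frac12B^iB^i-\frac\kappa3\,\epsilon^{ijk}B^iB^jB^k\Big).}
\label{L}
\end{equation}
Eliminating $B$ gives the Yang-Mills Lagrangian up to a total derivative, plus $-\frac\kappa3\epsilon^{ijk}\Tr(F^iF^jF^k)$, plus higher powers of $F^i$ with no additional derivatives. So $\bar a=0$, and $a$ is a nonzero numerical multiple of $\kappa$. We will prove three statements.
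\begin{itemize}
\item[(a)] An amplitude with $n_+\geq1$ positive helicities is a polynomial in $\kappa$ of degree at most $(n_+-1)/2$. In particular $f=2a$, $h=a$, $G=1$ and $\bar f=\bar h=0$ exactly.
\item[(b)] Equation~(\ref{bcj}) holds for every $n$, all helicities and all $\kappa$.
\item[(c)] Among Lagrangians that are power series in the undifferentiated $F^i$, with the color structure assumed above, this is the only double-copy consistent one with the given $a$.
\end{itemize}

\subsection{Second-order form}

Let $C^i=\epsilon^{ijk}B^jB^k$. The field equations are
\begin{equation}
F^i=B^i+\kappa C^i,\qquad E_\nu\equiv J^i_{\mu\nu}D_\mu B^i=0 ,
\label{first}
\end{equation}
a massive version of the Vafa-Witten equations~\cite{VW}. We always regard the first as the definition of $B$, as a power series in $F^i$.

The Bianchi identity gives $D_\mu F_{\mu\nu}=J^i_{\mu\nu}D_\mu F^i$. We also have $D_\mu C^i=\epsilon^{ijk}[B^j,D_\mu B^k]$ and $\epsilon^{ijk}J^i_{\mu\nu}=-(J^jJ^k)_{\nu\mu}-\delta^{jk}\delta_{\mu\nu}$. Together these give the off-shell identity
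\begin{equation}
D_\mu F_{\mu\nu}+\kappa[B^j,D_\nu B^j]=E_\nu+\kappa J^j_{\nu\rho}[B^j,E_\rho].
\label{off}
\end{equation}
Acting on $E_\nu=0$ with $J^j_{\rho\nu}D_\rho$ gives a wave equation for $B$. Every solution of \eqn{first} therefore satisfies
\begin{align}
D_\mu F_{\mu\nu}&=-\kappa[B^j,D_\nu B^j],\label{secA}\\
D^2B^j&=\epsilon^{jik}[F^k,B^i]\nonumber\\
&=-2C^j+\kappa[B^i,[B^i,B^j]].\label{secB}
\end{align}
In terms of $\phi^i=\sqrt{-\kappa}\,B^i$, these are the equations of the two-derivative $\text{YM}+\phi^3$ theory of ref.~\cite{CGJR}, with flavor algebra $su(2)$. Treating the field strength as a bi-adjoint scalar is due to Cheung and Mangan~\cite{CM}, and ref.~\cite{BDR} extended the idea to $F^3$ order by order. For \eqn{L} the identification is exact.

To extract amplitudes we use the ordered multi-particle solution~\cite{BG,RS}. Expand each field as $X=\sum_wX_wT_w\,e^{k_w\cdot x}$. Here $w$ runs over nonempty words in distinct letters from $\{1,\dots,n-1\}$, $T_w$ is the corresponding product of free generators, and $k_w$ is the total momentum. Products with a repeated letter are dropped. Call a word \emph{full} if it has length $n-1$, and \emph{short} otherwise. At generic kinematics, $E_\nu=0$ can be solved on all short words, starting from the polarizations of the first $n-1$ legs. Write $q=k_n$ and $e=\varepsilon_n$, so that $q^2=e\cdot q=0$. Up to an ordering-independent constant,
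\begin{equation}
A(w,n)=(e\cdot E)_w\qquad\text{for full }w .
\label{amp}
\end{equation}
The full-word components of $A_\mu$ drop out of this expression, and we set them to zero. Since $E$ is covariant and vanishes on short words, \eqn{amp} is gauge invariant. For the same reason, $E_\nu$ in \eqn{amp} may be replaced by the left side of \eqn{off}.

In Lorenz gauge, eqs.~(\ref{secA}) and~(\ref{secB}) determine the solution recursively from its one-letter terms. Let $w$ contain $\nu$ positive helicities. We claim that $(A_\mu)_w$ has degree at most $\nu/2$ in $\kappa$, and that $B_w$ has degree at most $(\nu-1)/2$, with $B_w=0$ for $\nu=0$. This holds for one letter. It is preserved by the recursion, because each explicit $\kappa$ comes with two extra factors of $B$. The bound for $A_\mu$ applies equally to \eqn{amp}. Choosing leg $n$ to have positive helicity proves (a).

The same recursion gives an explicit formula for the amplitudes. By multilinearity in the one-letter data,
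\begin{equation}
A(1,\dots,n)=\sum_{S}A^{\text{YM}+\phi^3}_S(1,\dots,n).
\label{expand}
\end{equation}
The sum runs over subsets $S$ of the positive-helicity legs other than $n$. Each leg in $S$ is a scalar whose flavor vector is $\sqrt{-\kappa}$ times its linearized $F^i$. All other legs are gluons.

\subsection{BCJ relations at all multiplicities}

We derive (b) from conservation of the stress tensor. The argument is a variant of the color-factor-symmetry proofs of refs.~\cite{BN,Nac}, and a link between the duality and the stress tensor was noted in ref.~\cite{CM}.

Let $w_j=(j{+}1,\dots,n{-}1,1,\dots,j)$, with $j=1,\dots,n-1$, be the cyclic rotations of one full word. Define
\begin{equation}
\tau(X)=\sum_jX_{w_j},\quad \ell(X)=\sum_jq\cdot(k_1+\dots+k_j)\,X_{w_j}.
\end{equation}
The left side of \eqn{bcj} is proportional to $\ell(e\cdot E)$. The functional $\tau$ is cyclic. Moving a subword $v$ from the front of $w_j$ to the back changes its weight in $\ell$ by $q\cdot k_v$. This remains true when the rotation wraps around, because $q\cdot(k_1+\dots+k_{n-1})=0$. Hence
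\begin{equation}
\ell([X,Y])=-\tau\big((q\cdot\partial X)\,Y\big).
\label{cocycle}
\end{equation}

For generic kinematics $q\cdot k_w\neq0$ on all short words, so we may choose the gauge $q\cdot A=0$. Then $q\cdot\partial A_\mu=q_\rho F_{\rho\mu}$ and $q\cdot\partial B=q\cdot DB$. On full words $\partial_\mu=-q_\mu$, so $e_\nu\partial_\mu F_{\mu\nu}=-q\cdot\partial\,(e\cdot A)$ vanishes there. Equations~(\ref{off}) and~(\ref{cocycle}) now give
\begin{align}
\ell(e\cdot E)&=e_\nu\,\ell\big([A_\mu,F_{\mu\nu}]+\kappa[B^j,D_\nu B^j]\big)\nonumber\\
&=q_\rho e_\nu\,\tau(\Theta_{\rho\nu}),\label{stress}
\end{align}
where
\begin{equation}
\Theta_{\rho\nu}=F_{\rho\mu}F_{\nu\mu}-\kappa\,D_\rho B^jD_\nu B^j .
\end{equation}

Each factor in $\Theta$ is evaluated on a short word, where the field equations hold. Using \eqn{secA}, the Bianchi identity and the cyclicity of $\tau$, we find
\begin{align}
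\partial_\rho\tau(F_{\rho\mu}F_{\nu\mu})&=\tfrac14\partial_\nu\tau(F_{\rho\mu}F_{\rho\mu})+\kappa W_\nu,\\
\partial_\rho\tau(D_\rho B^jD_\nu B^j)&=\tfrac12\partial_\nu\tau(D_\rho B^jD_\rho B^j)+W_\nu\nonumber\\
&\quad+\tau(D^2B^jD_\nu B^j),
\end{align}
with $W_\nu=\tau(F_{\mu\nu}[B^j,D_\mu B^j])$. The terms $W_\nu$ cancel in $\Theta$. By eqs.~(\ref{secB}) and~(\ref{first}), the last term is also a gradient:
\begin{align}
\tau(D^2B^jD_\nu B^j)&=-\tau(F^kD_\nu C^k)\nonumber\\
&=-\partial_\nu\tau\big(\tfrac23B^kC^k+\tfrac\kappa2C^kC^k\big).
\end{align}
So $\partial_\rho\tau(\Theta_{\rho\nu})$ is $\partial_\nu$ of a scalar. Since $\partial=-q$ on full words, $q_\rho\tau(\Theta_{\rho\nu})$ is proportional to $q_\nu$. Then \eqn{stress} vanishes because $e\cdot q=0$. This proves (b).

\subsection{Uniqueness}

Suppose that a second double-copy consistent Lagrangian of the type in (c) first differs from ours at degree $n\geq4$ in $F^i$. The difference $\Delta$ of the all-plus $n$-point amplitudes is then a nonzero polynomial in the $\lt_i$ alone, quadratic in each, and it obeys \eqn{bcj}. For $n=4$ it would be a linear term in $f$, and there is none.

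For $n\geq5$ let $\Delta_j=\Delta(1,\dots,j,n,j{+}1,\dots,n{-}1)$ and $b_i=\sum_{j=i}^{n-2}\Delta_j$, with $b_{n-1}=0$. Equation~(\ref{bcj}) becomes $\sum_{i<n}\ab{ni}[ni]\,b_i=0$. At fixed generic $\lt$, the numbers $\ab{ni}$ are constrained only by $\sum_i\ab{ni}\lt_i=0$. Hence $[ni]\,b_i=[\xi\,i]$ for a spinor $\xi$ that is cubic in $\lt_n$. The Schouten identity gives
\begin{equation}
\Delta_i=b_i-b_{i+1}=\frac{[\xi\,n]\,[i,i{+}1]}{[n\,i]\,[n,i{+}1]} .
\label{Delta}
\end{equation}
The quartic $[\xi\,n]$ vanishes at the $n-1$ points $\lt_n\propto\lt_i$. For $n\geq6$ it is therefore zero, and so is $\Delta$.

For $n=5$ we have $[\xi\,5]=c\prod_i[5i]$, with $c$ independent of $\lt_5$. By \eqn{Delta} and relabeling, $\Delta$ is divisible by the bracket of every non-adjacent pair. Thus $\Delta(1,2,3,4,5)=c'[13][35][52][24][41]$ with $c'$ constant. Equation~(\ref{Delta}) then gives $c=c'[13][24]$ for $i=1$, but $c=-c'[13][24]$ for $i=2$. So $\Delta=0$ again, which proves (c).

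\section{$\mathcal N=4$ supergravity and $R^3$}

Up to normalization, the four-point double copy is $M=s\,A(1,2,3,4)\,\tilde A(1,2,4,3)$. Take $\tilde A$ to be the maximally supersymmetric amplitude. The sector of $\mathcal N=4$ supergravity built on all-plus gluons is then
\begin{equation}
M=-\omega^4\,\delta^8(Q)\,f(s,t,u).
\end{equation}
Its leading term is the local amplitude of the anomaly counterterm. Canceling the anomaly requires both chiralities~\cite{BPR}, so $a\bar a\neq0$. By \eqn{tower}, a double copy of consistent factors then contains infinitely many further contact terms. Working strictly in four dimensions does not remove them. Neither does adding parity-odd operators, or adding vector multiplets, which come from adjoint scalars in the non-supersymmetric factor.

With $F^3$ in both factors, the all-plus graviton amplitude is $M=\omega^4stu\,f_Lf_R$, and the coupling of $R_+^3$ is proportional to $a_La_R$. In the forward limit,
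\begin{equation}
f_Lf_R\to\frac{4a_La_R}{(1-a_L\bar a_Lx^2)(1-a_R\bar a_Rx^2)} .
\end{equation}
For $a_La_R\neq0$ this terminates only if $\bar a_L=\bar a_R=0$.

The chiral cases are realized by \eqn{L}. Its double copy with itself contains $R_+^3$, and at each multiplicity it is a polynomial in the couplings. Its double copy with maximal super-Yang-Mills theory contains one chiral half of the anomaly counterterm. By \eqn{expand}, the amplitudes of that theory are finite sums of amplitudes of two-derivative $\mathcal N=4$ Yang-Mills-Einstein supergravity with gauge algebra $su(2)$~\cite{CGJR}. This is an exact chiral counterpart of the Bergshoeff-de~Roo identification of the spin connection with a gauge field~\cite{BdR}.

\section{Conclusion}

We have shown that the product $a\bar a$ decides whether a color-dual $F^3$ theory needs a tower of four-point operators. When it is nonzero, two five-point helicity amplitudes and their mirror images force the tower and fix the forward limits in \eqn{sum}. When it vanishes, \eqn{L} or its mirror image is color-dual at every multiplicity with no tower. That Lagrangian is complex in Lorentzian signature, so it offers no escape for a real theory.

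Two questions remain open. We have not shown that \eqn{sum} exhausts the four-dimensional five-point constraints. And for $a\bar a\neq0$ with $a\neq\bar a$, we have established consistency only through five points. Either there is a CP-violating relative of $(DF)^2+\text{YM}$ that exists only in four dimensions, or the duality excludes CP violation in $F^3$ at some higher multiplicity.

\end{document}
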